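# Bogoliubov linearization without convexity, and its sharp regularity thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bru, de Siqueira Pedra and Lopes reduce a nonlinear variational problem to a max–min game between linear problems. They assume that the nonlinearity is a difference of convex functions whose conjugates satisfy growth conditions. We determine exactly which nonlinearities admit such a game. For shifts over compact alphabets we then prove exact linearization beyond this class, assuming only a modulus of continuity of the energy. On a finite alphabet with the discrete metric, every equilibrium of an energy with Kantorovich modulus $\kappa t\log(1/t)$ is a Hölder Gibbs measure if $\kappa<1$, and the constant $1$ is sharp. For spins in a connected compact manifold, the threshold on the scale of iterated logarithms is Osgood's condition. We also classify all equilibria of log-Lipschitz energies on finite alphabets.

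## 1. Known and new results

### 1.1 Previous work

Let $K$ be a nonempty compact convex subset of a Hausdorff topological vector space. Let $f:K\to[-\infty,\infty)$ be concave, upper semicontinuous and not identically $-\infty$. Let $\tau:K\to X$ be a continuous affine map into a real normed space, and put $Z=\tau(K)$. Given $\Phi:Z\to\mathbb R$, the problem is to maximize
$$F=f+\Phi\circ\tau$$
by means of the linear problems
$$P(y)=\max_K(f+y\circ\tau),\qquad \mathrm{Eq}(y)=\operatorname{argmax}_K(f+y\circ\tau),\qquad y\in X^*.$$

The main theorem of Bru, de Siqueira Pedra and Lopes [BPL, Theorem 3.8] treats $\Phi(z_+,z_-)=g_+(z_+)-g_-(z_-)$. Here $g_\pm$ are convex, and their conjugates $g_\pm^*$ satisfy growth and domain conditions. The theorem expresses $\sup F$ as the value of a max–min game and identifies the maximizers with self-consistent linear equilibria. For shifts over compact alphabets and nonlinearities of "Hölder type", it follows that every equilibrium is a Hölder Gibbs measure [BPL, Corollary 2.18]. Duality for differences of convex functions also has a long history in optimization [T, FLY].

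The other line of work concerns functions of finitely many integrals $\mu(\varphi_1),\dots,\mu(\varphi_d)$. Buzzi, Kloeckner and Leplaideur [BKL, Theorem C] linearize $C^1$ functions of this kind; see also [BH, K]. Recently Tang, Yang and Li [TYL] extended this to correspondences. Dong and Qiao [DQ] worked with Lipschitz functions of finitely many integrals, piecewise linear in their application.

These linearization results need either a convex structure or finitely many potentials. The results below need neither.

### 1.2 The abstract theorem

A *game for* $\Phi$ is a family $(c_a)_{a\in A}$ of proper convex functions $X^*\to(-\infty,\infty]$ with two properties. First, for all $a\in A$ and $z\in Z$, the sublevel sets of $y\mapsto y(z)+c_a(y)$ are norm-bounded and weak\*-closed. Second,
$$\Phi(z)=\max_{a\in A}\Phi_a(z),\qquad\text{where}\quad \Phi_a(z)=\min_{y\in X^*}\{y(z)+c_a(y)\}.$$

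The function $\Phi$ is *calm from below* if
$$\liminf_{Z\ni z'\to z}\frac{\Phi(z')-\Phi(z)}{\|z'-z\|}>-\infty\qquad\text{for every }z\in Z.$$
This includes all locally Lipschitz functions.

**Theorem 1.** *The function $\Phi$ has a game if and only if it is calm from below. For every game the following hold.*

1. *$\sup_K F=\sup_{a\in A}\min_{y\in X^*}\{P(y)+c_a(y)\}$.*
2. *Let $a$ attain the supremum and let $y$ attain the corresponding minimum. The set of self-consistent states*
$$\mathrm{SC}(a)=\{\mu\in \mathrm{Eq}(y): y(\tau\mu)+c_a(y)=\Phi_a(\tau\mu)\}$$
*is nonempty, compact, convex and independent of $y$. On it, $\Phi_a\circ\tau=\Phi\circ\tau$.*
3. *The set of maximizers of $F$ is the union of these sets. The union is disjoint if only one $a$ attains $\max_a\Phi_a(z)$ at each $z$. If $\Phi$ is continuous, the union is nonempty and compact, and it contains every limit of a maximizing net.*
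4. *If $f$ is affine and each $\mathrm{Eq}(y)$ is a singleton, every maximizer of $F$ is an extreme point of $K$.*

Section 2 shows that this contains [BPL, Theorem 3.8], with all growth and domain conditions replaced by continuity of $g_\pm$. The proof uses classical convex analysis. The main work of this paper is the next theorem, which covers energies that have no game in the above sense.

### 1.3 Beyond calm energies

We use the setting of [BPL]. Let $(\Omega,d)$ be a compact metric space of diameter $1$, with a fully supported Borel probability $m$. Let $T$ be the shift on $\Sigma=\Omega^{\mathbb N}$. Fix $\eta\in(0,1)$ and put
$$D(x,y)=(1-\eta)\sum_{n\ge1}\eta^{n-1}d(x_n,y_n),\qquad W(\mu,\nu)=\sup_{\operatorname{Lip}\varphi\le1}\{\mu(\varphi)-\nu(\varphi)\}.$$
Then $W\le1$, and $W$ metrizes the weak\* topology on probabilities. Balls are closed.

The transfer operator is $\mathcal L_\psi v(x)=\int e^{\psi(ax)}v(ax)\,m(da)$. Identifying $\Sigma$ with $\Omega\times\Sigma$, we have $\mathcal L_\psi^*\mu=e^\psi(m\otimes\mu)$. The entropy of an invariant probability $\mu$ is
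$$h(\mu)=\inf_{u\in C(\Sigma)}\mu(\log\mathcal L_0e^u-u)\in[-\infty,0].\tag{1}$$
It is concave and upper semicontinuous. Write $P(\varphi)=\max_\mu\{h(\mu)+\mu(\varphi)\}$.

We use the following linear theory [LMMS, ACR]. If $\psi$ is Hölder and *normalized*, meaning $\mathcal L_\psi1=1$, then $P(\psi)=0$ and $\mathcal L_\psi^*$ fixes exactly one probability $\mu_\psi$. This *Gibbs measure* is invariant, fully supported and mixing, and it is the unique maximizer of $h(\mu)+\mu(\psi)$. Every Hölder potential differs from a normalized one by a constant and a coboundary.

A *modulus* is a nonzero, continuous, concave, nondecreasing function $\omega$ on $[0,1]$ with $\omega(0)=0$. An *energy with modulus* $\omega$ is a real function $\mathcal E$ on invariant probabilities such that
$$|\mathcal E(\mu)-\mathcal E(\nu)|\le\omega(W(\mu,\nu)).$$
Its *equilibria* are the maximizers of $h+\mathcal E$.

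Let $\mathcal N_{\alpha,R}$ be the set of normalized potentials with $\alpha$-Hölder norm at most $R$. We say that $\omega$ **linearizes** if there are $\alpha>0$ and $R<\infty$ such that every equilibrium of every energy with modulus $\omega$ equals $\mu_\psi$ for some $\psi\in\mathcal N_{\alpha,R}$.

In that case the nonlinear problem reduces exactly to linear ones over compact sets of potentials:
$$\max(h+\mathcal E)=\max_{\psi\in\mathcal N_{\alpha,R}}\ \min_{\|\varphi\|_\alpha\le R}\{P(\varphi)-\mu_\psi(\varphi)+\mathcal E(\mu_\psi)\}.$$
Indeed, the inner minimum equals $h(\mu_\psi)+\mathcal E(\mu_\psi)$, and it is attained exactly when $\mu_\psi$ is the linear equilibrium of $\varphi$. Moreover, $\psi\mapsto\mu_\psi$ is a homeomorphism from the set of optimal $\psi$, which is compact in the uniform topology, onto the set of equilibria. It is continuous because the fixed point of $\mathcal L_\psi^*$ is unique. It is injective because $e^\psi=d\mu_\psi/d(m\otimes\mu_\psi)$.

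Two features of the alphabet matter. The first is the gap
$$\delta=\sup\{\operatorname{dist}(U,\Omega\setminus U):\emptyset\ne U\subsetneq\Omega\}.$$
It equals $0$ for connected alphabets and $1$ for the discrete metric. The second is the mass condition
$$m(B(a,r))\ge\exp(-Cr^{-\beta})\qquad(a\in\Omega,\ r>0).\tag{$H_\beta$}$$
This holds for every $\beta>0$ on finite alphabets and on compact Riemannian manifolds with normalized volume. Write $\log_j$ for the $j$-fold iterated logarithm.

**Theorem 2.** *A modulus $\omega$ linearizes in each of the following cases.*

- **(a)** *$\omega(t)=O(t)$, with $\Omega$ and $m$ arbitrary.*
- **(b)** *$(H_\beta)$ holds for some $\beta\in(0,1)$, and $\omega(t)\le\kappa t\log(1/t)$ for small $t$, where $\kappa\delta<1$.*
- **(c)** *$(H_\beta)$ holds for some $\beta\in(0,1)$, $\Omega$ is geodesic, and for some $q\geq 1$,*
$$\omega(t)=O\big(t\log_1(1/t)\cdots\log_q(1/t)\big)\qquad(t\to0).$$

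*One can take $\alpha=1$ in (a), and any $\alpha\in(0,1-\beta)$ in (b) and (c).*

**Theorem 3 (sharpness).** *In each of the following cases there are a constant $C$ and an energy with modulus $\omega(t)+Ct$ whose unique equilibrium is not a Gibbs measure.*

- **(a)** *$\omega(t)/t\to\infty$ as $t\to0$, $\Omega=[0,1]$, and $m$ is suitably chosen. If $\omega(t)=\kappa t\log(e/t)$ with any $\kappa>0$, then $m$ can be chosen to satisfy $(H_1)$.*
- **(b)** *$\delta>0$, $m$ is arbitrary, and $\omega(t)=\delta^{-1}t\log(e/t)$.*
- **(c)** *$\Omega$ and $m$ are arbitrary, and $\int_0^1dt/\omega(t)<\infty$.*

Thus Lipschitz continuity is the exact threshold if nothing is assumed on the alphabet. The condition $\beta<1$ is sharp, and so is the constant $1/\delta$.

In the setting of Theorem 2(c), which includes the XY and Heisenberg chains, consider moduli comparable to $t\prod_{j\le q}(\log_j(1/t))^{p_j}$. All multiples of such a modulus linearize if and only if Osgood's condition $\int_0^1dt/\omega=\infty$ holds. I do not claim this equivalence for arbitrary moduli.

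For example, take a finite alphabet with the discrete metric and uniform $m$. Let $\mathcal E(\mu)$ be $-\kappa$ times the Shannon entropy of the law of $x_1$. This energy has slope $-\infty$ along some segments, so it is not calm from below for any choice of $X$ and $\tau$. For $0<\kappa<1$, Theorem 2(b) applies to it, and to its sum with any Lipschitz energy. At $\kappa=1$ every Bernoulli measure, including the degenerate ones, is an equilibrium of $\mathcal E$.

On finite alphabets we can describe exactly what happens beyond the critical constant. Let $\operatorname{var}_k\psi$ be the largest oscillation of $\psi$ on a cylinder of length $k$.

**Theorem 4.** *Let $\Omega$ be finite. For an invariant probability $\mu$ with support $S$, the following are equivalent.*

1. *$\mu$ is an equilibrium of an energy with modulus $\kappa t\log(e/t)$ for some $\kappa<\infty$.*
2. *$S$ is a subshift of finite type, and $\mu=1_Se^\psi(m\otimes\mu)$ for some $\psi:S\to\mathbb R$ with $\operatorname{var}_k\psi=O(k\eta^k)$.*

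In particular, ergodicity can fail for large $\kappa$: the average of the point masses at two fixed points satisfies condition 2.

## 2. Proof of Theorem 1

We need a form of the minimax theorem of Kneser and Fan [F]. We include its standard proof because $f$ may take the value $-\infty$.

**Lemma 5.** *Let $Y$ be a nonempty convex set. Let $H(\mu,y)=f(\mu)+H_0(\mu,y)$, where $H_0$ is real-valued, continuous and affine in $\mu\in K$, and convex in $y\in Y$. Then $\max_K\inf_YH=\inf_Y\max_KH$.*

*Proof.* The inequality $\le$ is trivial. Let $s$ exceed the left side. The closed sets $\{H(\cdot,y)\ge s\}$ have empty intersection, so this already holds for finitely many $y_1,\dots,y_n$. The set
$$\{\xi\in\mathbb R^n:\text{ some }\mu\in K\text{ satisfies }\xi_i\le H(\mu,y_i)\text{ for all }i\}$$
is nonempty, convex and disjoint from $(s,\infty)^n$. Separation gives a probability vector $p$ with $\sum_ip_iH(\mu,y_i)\le s$ for all $\mu$. By convexity, $H(\cdot,\sum_i p_iy_i)\le s$. ∎

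**Calmness gives a game.** If $\Phi$ is calm from below, it is lower semicontinuous and hence bounded below on $Z$. So each $a\in Z$ has a constant $L(a)\geq 0$ with
$$\Phi(z)\ge\Phi(a)-L(a)\|z-a\|\qquad(z\in Z).$$
Take $A=Z$. Put $c_a(y)=\Phi(a)-y(a)$ for $\|y\|\le L(a)$, and $c_a(y)=\infty$ otherwise. Then $\Phi_a(z)=\Phi(a)-L(a)\|z-a\|$, so this is a game. Such representations of Lipschitz functions are familiar from differential games [ES].

**A game gives calmness.** Fix $z$ and choose $a$ with $\Phi_a(z)=\Phi(z)$. Let $y_0$ minimize $\chi(y)=y(z)+c_a(y)$. The set $\{\chi\le\chi(y_0)+1\}$ lies in an open ball of some radius $R$ about $y_0$. By convexity, $\chi(y)-\chi(y_0)\ge\|y-y_0\|/R$ outside that ball. Hence, if $z+v\in Z$ and $\|v\|\le1/R$,
$$\Phi(z+v)\ge\min_y\{\chi(y)+y(v)\}\ge\Phi(z)-(\|y_0\|+R)\|v\|.$$

**Assertions 1–4.** Fix $a\in A$. Put $H(\mu,y)=f(\mu)+y(\tau\mu)+c_a(y)$ and $F_a=f+\Phi_a\circ\tau$. The function $F_a$ is concave and upper semicontinuous. Lemma 5, with $Y=\operatorname{dom}c_a$, gives
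$$\max_KF_a=\inf_y\{P(y)+c_a(y)\}.$$
The infimum is attained. Indeed, $P+c_a$ is weak\*-lower semicontinuous, and for $f(\mu_0)>-\infty$ it dominates $H(\mu_0,\cdot)$, whose sublevel sets are weak\*-compact.

For any minimizer $y$ and any $\mu$,
$$F_a(\mu)\le H(\mu,y)\le P(y)+c_a(y)=\max_K F_a.$$
Both inequalities are equalities exactly when $\mu\in\mathrm{SC}(a)$. Thus $\mathrm{SC}(a)=\operatorname{argmax}F_a$. Since $F=\max_aF_a$ pointwise, assertions 1 and 2 follow, as do the description of the maximizers and the disjointness statement.

If $\Phi$ is continuous, then $F$ is upper semicontinuous on $K$, which gives the rest of assertion 3. If $f$ is affine, each $\mathrm{Eq}(y)$ is a face of $K$, which gives assertion 4. ∎

**Recovering [BPL, Theorem 3.8].** Let $g_\pm$ be any continuous convex functions on $X_\pm$. Take $X=X_+\times X_-$ and $A=\operatorname{dom}g_+^*$, and put
$$c_a(a,-y_-)=g_-^*(y_-)-g_+^*(a),$$
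with $c_a=\infty$ elsewhere. The required sublevel sets are bounded because $g_-$ is locally bounded above. The maximum over $a$ is attained because $g_+$ has subgradients everywhere. So this is a game for $g_+(z_+)-g_-(z_-)$.

The two equalities in assertion 2 become $y_-\in\partial g_-(\tau_-\mu)$ and $a\in\partial g_+(\tau_+\mu)$. Assertions 1–4 are then those of [BPL]. Finally, the growth conditions of [BPL] make $g_\pm$ bounded above on a ball, and hence continuous.

**An application.** For the doubling map, [BKL, §1.6] asks whether the point mass at $0$ maximizes the sum of the entropy and $sW_p(\mu,\mathrm{Leb})$ for some finite $s>0$. It does not.

Let $X$ be the space of signed measures of total mass zero with the Kantorovich norm, and let $\tau\mu=\mu-\mathrm{Leb}$. The dual of $X$ consists of Lipschitz functions modulo constants. By Kantorovich duality, $W_p^p(\cdot,\mathrm{Leb})$ is Lipschitz for this norm. So the energy is locally Lipschitz away from its minimum point $\mathrm{Leb}$, and it is calm from below everywhere. By Theorem 1, each maximizer is the equilibrium of a Lipschitz potential, and such equilibria have full support.

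## 3. Approximate linearization

Let $\mathcal C_\omega$ be the set of invariant probabilities $\mu$ such that
$$h(\nu)\le h(\mu)+\omega(W(\mu,\nu))\qquad\text{for all invariant }\nu.$$
It contains every equilibrium of every energy with modulus $\omega$. Conversely, each $\mu\in\mathcal C_\omega$ is an equilibrium of the energy $-\omega(W(\mu,\cdot))$, which has modulus $\omega$. The set $\mathcal C_\omega$ is compact because $h$ is upper semicontinuous.

If an invariant probability satisfies $\mu=g\,(m\otimes\mu)$ with $g$ bounded, then Jensen's inequality in (1) gives
$$h(\mu)\ge-\mu(\log g).\tag{2}$$
In particular $h(m^{\otimes\mathbb N})=0$, so $h$ is finite on $\mathcal C_\omega$. The norm of a measure always means its total variation norm.

**Lemma 6.** *Let $\mu\in\mathcal C_\omega$, and suppose that $\omega(t)\le Lt+\varepsilon$ on $[0,1]$, where $L>0$. There is a normalized $\psi$ such that*
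$$\operatorname{Lip}\psi\le\frac{2L}{1-\eta},\qquad|\psi(ax)-\psi(bx)|\le L\,d(a,b),\qquad\|\psi\|_\infty\le L,\tag{3}$$
$$\mu(\psi)\ge-\varepsilon,\qquad\|\mu-\mathcal L_\psi^*\mu\|\le\sqrt{2\varepsilon},\qquad(\mathcal L_\psi^*\mu)(\Sigma\setminus\operatorname{supp}\mu)\le\varepsilon.\tag{4}$$

*Proof.* Fix $x^0\in\Sigma$. Let $Y$ be the compact convex set of $L$-Lipschitz functions vanishing at $x^0$. For every invariant $\nu$,
$$\min_{\varphi\in Y}\{h(\nu)+\nu(\varphi)-\mu(\varphi)\}=h(\nu)-LW(\mu,\nu)\le h(\mu)+\varepsilon.$$
Lemma 5 and compactness of $Y$ give $\varphi\in Y$ with $P(\varphi)-\mu(\varphi)\le h(\mu)+\varepsilon$.

We now normalize $\varphi$. Since $D(ax,ay)=\eta D(x,y)$, the continuous map
$$u\mapsto\log\mathcal L_\varphi e^u-\log(\mathcal L_\varphi e^u)(x^0)$$
preserves the compact convex set $\{u:u(x^0)=0,\ \operatorname{Lip}u\le L\eta/(1-\eta)\}$. By Schauder's theorem it has a fixed point $u$. For a suitable constant, $\psi=\varphi+u-u\circ T-\text{const}$ is then normalized.

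We have $\operatorname{Lip}(\varphi+u)\le L/(1-\eta)$, $\operatorname{Lip}T\le1/\eta$ and $D(ax,bx)=(1-\eta)d(a,b)$. These give the first two bounds in (3). The third follows from the second and normalization. Since $P(\psi)=0$,
$$-h(\mu)-\mu(\psi)\le\varepsilon.\tag{5}$$
As $h\le0$, this gives $\mu(\psi)\ge-\varepsilon$.

Put $\mu'=\mathcal L_\psi^*\mu$. For continuous $v$, Jensen's inequality and (1) give
$$\log\mu'(e^v)\ge\mu(\log\mathcal L_0e^{\psi+v})\ge h(\mu)+\mu(\psi)+\mu(v).$$
The Donsker–Varadhan formula states that $\mathrm{KL}(\mu\|\mu')=\sup_v\{\mu(v)-\log\mu'(e^v)\}$. With (5), it yields $\mathrm{KL}(\mu\|\mu')\le\varepsilon$. Pinsker's inequality gives the second bound in (4). The third follows from $\mathrm{KL}(\mu\|\mu')\ge-\log\mu'(\operatorname{supp}\mu)$. ∎

Taking $\varepsilon=0$ gives $\mu=\mu_\psi$ and **proves Theorem 2(a)**.

## 4. Proof of Theorem 2(b) and (c)

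For a non-Lipschitz modulus, the potentials of Lemma 6 have no a priori bound as $L\to\infty$. We show that they nevertheless converge uniformly. The dyadic summation is modelled on Bernstein's inverse theorems in approximation theory.

### 4.1 A convergence criterion

In case (b) put $q=1$. Define
$$\Lambda_0(u)=1+u,\qquad\Lambda_{j+1}=1+\log\Lambda_j,\qquad\ell=C_0\Lambda_0\cdots\Lambda_{q-1},$$
where $C_0\ge1$ is so large that $\omega(t)\le t\,\ell(\log(1/t))$ on $(0,1]$. The function $\ell$ is increasing, and
$$\ell(u)=u^{1+o(1)},\qquad\ell(ku)\le k^q\ell(u)\quad(k\ge1),\qquad\Lambda_q'=C_0/\ell.$$
Considering $t\ge e^{-u}$ and $t\le e^{-u}$ separately shows that $\omega(t)\le\ell(u)t+\ell(u)e^{-u}$.

Fix $\alpha<1-\beta$, and choose $\gamma\in(1,1/\beta)$ with $\alpha<1-1/\gamma$. Put
$$L_n=\ell(2^n),\qquad r_n=2^{-\gamma n}\qquad(n\ge0).$$
Then $r_n^{-\beta}=o(2^n)$ and $L_nr_n=2^{-(\gamma-1+o(1))n}$.

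Let $\mu\in\mathcal C_\omega$. Let $\psi_n$ be given by Lemma 6 with $L=L_n$ and $\varepsilon=L_ne^{-2^n}$, and put $M_n=1+\|\psi_n\|_\infty$. Constants, and the meaning of "large", are independent of $\mu$ and of the choice of the $\psi_n$. For large $n$,
$$\|\mu-\mathcal L_{\psi_n}^*\mu\|\le e^{-2^n/3}.\tag{6}$$
The operator $\mathcal L_{\psi_n}^*$ does not increase total variation. Iterating (6) therefore gives, for every Borel set $B$ and every $k\ge0$,
$$\mu(B)\ge\int_B\exp\Big(\sum_{i=0}^{k-1}\psi_n\circ T^i\Big)\,d(m^{\otimes k}\otimes\mu)-ke^{-2^n/3}.\tag{7}$$

**Lemma 7.** *For large $n$, if $\mu(B(y,r))\ge e^{-2^n/6}$, then*
$$|\psi_{n+1}(y)-\psi_n(y)|\le CL_nr+e^{-2^n/7}.$$

*Proof.* Put $\Delta=|\psi_{n+1}-\psi_n|$ and $v=1-e^{-\Delta}$. Then $0\le v\le1$ and $ve^{\psi_n}\le|e^{\psi_{n+1}}-e^{\psi_n}|$. By (6),
$$\mu(v)\le\|\mu-\mathcal L^*_{\psi_n}\mu\|+\|\mathcal L^*_{\psi_{n+1}}\mu-\mathcal L^*_{\psi_n}\mu\|\le3e^{-2^n/3}.$$
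So some $y'\in B(y,r)$ has $v(y')\le3e^{-2^n/6}$, and hence $\Delta(y')\le e^{-2^n/7}$. Finally, $\operatorname{Lip}\Delta\le CL_n$. ∎

**Lemma 8.** *For large $n$,*
$$\|\psi_{n+1}-\psi_n\|_\infty\le CL_n\big(r_n+\eta^{2^n/(8M_n)}\big).$$

*Proof.* For $y\in\Sigma$ consider the box
$$B_k(y,r)=\prod_{j=1}^kB\big(y_j,r\eta^{-(j-1)/2}\big)\times\Sigma.$$
Summing geometric series and using $(H_\beta)$, we get
$$B_k(y,r)\subset B(y,2r+\eta^k),\qquad m^{\otimes\mathbb N}(B_k(y,r))\ge e^{-Cr^{-\beta}},\tag{8}$$
with $C$ independent of $k$. Take $r=r_n$ and $k=\lfloor2^n/(8M_n)\rfloor$. By (7),
$$\mu(B(y,2r_n+\eta^k))\ge e^{-2^n/8-Cr_n^{-\beta}}-2^ne^{-2^n/3}\ge e^{-2^n/6}.$$
Now apply Lemma 7. ∎

**Lemma 9.** *There is $N_0$ with the following property. If $M_N\le(3/2)^N$ for some $N\ge N_0$, then $\mu=\mu_\psi$ for some $\psi\in\mathcal N_{\alpha,R}$, where $R$ depends on $N$ but not on $\mu$.*

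*Proof.* Suppose $n$ is large and $M_n\le(3/2)^n$. Then $\eta^{2^n/(8M_n)}\le r_n$, so Lemma 8 gives
$$\|\psi_{n+1}-\psi_n\|_\infty\le CL_nr_n\le1.$$
Hence $M_{n+1}\le(3/2)^{n+1}$. By induction these bounds hold for all $n\ge N$.

Thus $\psi_n$ converges uniformly to a normalized $\psi$ with $\|\psi\|_\infty\le(3/2)^N+C$. By (6), $\mathcal L_\psi^*\mu=\mu$. If $r_{n+1}<D(x,y)\le r_n$ with $n\ge N$, then
$$|\psi(x)-\psi(y)|\le CL_nr_n+C\sum_{j\ge n}L_jr_j\le Cr_{n+1}^\alpha\le CD(x,y)^\alpha,$$
because $\alpha\gamma<\gamma-1$. Distances larger than $r_N$ are covered by the bound on $\|\psi\|_\infty$. ∎

It remains to prove that $M_N\le(3/2)^N$ for large $N$, uniformly in $\mu$.

### 4.2 Case (b)

**Step 1: every $\mu\in\mathcal C_\omega$ has full support.** The hypothesis gives $\omega(t)\le\kappa t\log(1/t)+Ct$ on $(0,1]$. Maximizing over $t$, we obtain
$$\omega(t)\le Lt+Ce^{-L/\kappa}\qquad(L>0).\tag{9}$$

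Suppose that $S=\operatorname{supp}\mu\ne\Sigma$. Invariance gives $TS=S$. If $S$ contained all preimages of its points, it would be dense. So there is $x\in S$ for which $\{a:ax\in S\}$ is a nonempty proper subset of $\Omega$.

Choose $\delta'\in(\delta,1/\kappa)$. By the definition of $\delta$, there are $a,b$ with $ax\in S$, $bx\notin S$ and $d(a,b)<\delta'$. Choose open neighbourhoods $U\ni a$, $V\ni b$ and $O\ni x$ such that $d<\delta'$ on $U\times V$ and $(V\times O)\cap S=\emptyset$.

Apply Lemma 6 with (9). The second bound in (3) and the third in (4) give
$$Ce^{-L/\kappa}\ge(\mathcal L_\psi^*\mu)(V\times O)\ge m(V)\,e^{-L\delta'}\,(\mathcal L_\psi^*\mu)(U\times O).$$
As $L\to\infty$, the last factor tends to $\mu(U\times O)>0$ by (4). This contradicts $\delta'<1/\kappa$.

This step is akin to the exponential lower bounds for the pressure at low temperature in [KQ, L].

**Step 2: $\theta_n=M_n/2^n$ tends to $0$, uniformly in $\mu$.** Suppose not. Then there are $\mu_j\in\mathcal C_\omega$ and $n_j\to\infty$ such that the associated functions $u_j=2^{-n_j}\psi_{n_j}$ have sup norms bounded away from $0$.

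Since $q=1$, we have $L_n\le C2^n$. So the $u_j$ are uniformly bounded and uniformly Lipschitz. Along a subsequence, $u_j\to u\not\equiv0$ uniformly and $\mu_j\to\mu\in\mathcal C_\omega$.

The normalization $\int\exp(2^{n_j}u_j(ax))\,m(da)=1$ and the full support of $m$ force $u\le0$. The first bound in (4) gives $\mu(u)\ge0$. By Step 1, $u\equiv0$, a contradiction.

**Step 3.** By Lemma 8 and Step 2, for large $n$,
$$\theta_{n+1}\le\tfrac12\theta_n+C\big(r_n+\eta^{1/(8\theta_n)}\big)\le\tfrac23\theta_n+C2^{-n}.$$
Therefore $\theta_n\le C(2/3)^n$, that is, $M_n\le C(4/3)^n$. Lemma 9 completes the proof of (b). ∎

### 4.3 Case (c)

We start from an orbit segment on which the potentials are controlled, and deform it continuously, one coordinate at a time. Let $N$ be large, and put
$$J=N^2,\qquad\Psi=\max_{0\le n\le N}|\psi_n|.$$

**Step 1: a good orbit segment.** Letting $k\to\infty$ in (8) and using a maximal separated set, we can cover $\Sigma$ by at most $e^{Cr^{-\beta}}$ sets of diameter at most $r$. Hence, for large $n$,
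$$\mu\{x:\mu(B(x,r_n))<e^{-2^n/8}\}\le e^{Cr_n^{-\beta}-2^n/8}\le e^{-2^n/9}.$$
By invariance and a union bound, some $z\in\Sigma$ satisfies
$$\mu(B(T^jz,r_n))\ge e^{-2^n/8}\qquad(0\le j\le J,\ 2^n\ge N).\tag{10}$$
Use $\|\psi_n\|_\infty\le L_n$ up to the first $n$ with $2^n\ge N$, and Lemma 7 afterwards. This gives
$$\Psi(T^jz)\le\ell(2N)+1\le N^2\qquad(0\le j\le J).\tag{11}$$

**Step 2: a Lipschitz estimate that depends on the size of the potentials.** Fix $\rho\ge1$ with $\rho(1-\beta\gamma)\ge1$ and $\rho(\gamma-1)\ge4$. Let $y=wT^jz$, where $w\in\Omega^k$, $k\ge1$ and $j\le J$. Suppose that $M\ge N$ and $\Psi(T^iy)\le M$ for $0\le i<k$. We claim that
$$\Psi(y)\le\Psi(y')+Ck^{\rho q}\ell(M)D(y,y')+k^{-2}\qquad\text{for all }y'\in\Sigma.\tag{12}$$

Let $n_*$ be the least $n$ with $2^n\ge C_1k^\rho M$, where $C_1$ is a large constant. For $n_*\le n\le N$, consider the set
$$\prod_{i=1}^kB(y_i,r_n)\times B(T^jz,r_n).$$
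Each of its points $x$ satisfies $D(T^ix,T^iy)\le r_n$ for $0\le i\le k$. Hence $\psi_n(T^ix)\ge-M-1$ for $i<k$. By (7), (10) and $(H_\beta)$,
$$\mu(B(y,r_n))\ge\exp\big(-k(M+1)-Ck2^{\beta\gamma n}-2^n/8\big)-ke^{-2^n/3}\ge e^{-2^n/6}.$$
The last inequality holds for large $C_1$ and $N$, because $kM\le2^n/C_1$ and $k\le C_1^{-1/\rho}2^{(1-\beta\gamma)n}$.

Lemma 7 now gives $|\psi_{n+1}(y)-\psi_n(y)|\le2^{-(\gamma-1)n/2}$ for $n_*\le n\le N$. By the choice of $\rho$, these bounds sum to at most $k^{-2}$. For $n\le n_*$ we have $\operatorname{Lip}\psi_n\le CL_{n_*}\le Ck^{\rho q}\ell(M)$. Together these two facts prove (12).

**Step 3: deformation.** Put $Y_0=\{T^jz:0\le j\le J\}$. For $t=k-1+\sigma$, with $1\le k\le J$ an integer and $0<\sigma\le1$, put
$$Y_t=Y_{k-1}\cup\{waT^jz:\ w\in\Omega^{k-1},\ k\le j\le J,\ d(a,z_j)\le\sigma\}.$$
These sets are compact and increase with $t$. If $y$ belongs to the second set in this union, then $T^iy\in Y_{k-1}$ for $1\le i\le k$.

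Let $k-1\le t\le t'\le k$. Every point of $Y_{t'}$ lies within $\eta^{k-1}(t'-t)$ of $Y_t$. To see this, move $a$ along a geodesic towards $z_j$, and note that $wz_jT^jz=wT^{j-1}z\in Y_{k-1}$.

It follows that $G(t)=\max\{N^2,\max_{Y_t}\Psi\}$ is continuous and nondecreasing. By (11), $G(0)=N^2$. Applying (12) with $M=G(t')$ gives
$$G(t')-G(t)\le Ck^{\rho q}\eta^k\ell(G(t'))(t'-t)+k^{-2}\qquad(k-1\le t\le t'\le k).$$

Suppose that $G$ increases from $M$ to $2M$ on an interval $I$. Split $I$ at the integers and sum the last inequality. Since $\sum k^{-2}\le2\le M/2$, we obtain
$$\int_M^{2M}\frac{du}{\ell(u)}\le\frac M{\ell(M)}\le C\int_I\lceil s\rceil^{\rho q}\eta^{\lceil s\rceil}\,ds.$$
The last integrand is integrable on $(0,\infty)$. Sum over successive doublings of $G$, noting that a final incomplete doubling contributes at most $1$. This gives $\int_{N^2}^{G(J)}du/\ell(u)\le C$, that is,
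$$\Lambda_q(G(J))\le\Lambda_q(N^2)+C.$$
Since $\Lambda_q((4/3)^N)-\Lambda_q(N^2)\to\infty$, we have $G(J)\le(4/3)^N$ for large $N$.

Finally, $Y_J$ contains $\Omega^JT^Jz$, so it is $\eta^J$-dense in $\Sigma$. Therefore
$$M_N\le1+G(J)+CL_N\eta^{N^2}\le(3/2)^N$$
for large $N$. Lemma 9 completes the proof of (c). ∎

## 5. Proof of Theorem 3

Let $Q:\Omega\to[0,1]$ be continuous, with $\min Q=0$ and $m(Q)>0$. Let $\mu$ be the product measure with marginal $Q\,m/m(Q)$. It is not a Gibbs measure, because its density $Q(x_1)/m(Q)$ with respect to $m\otimes\mu$ is not essentially bounded away from $0$.

For $0<s\le1$, put $Q_s=\max(Q,s)$. Apply (1) with $u(x)=\log Q_s(x_1)$, and apply (2) to $\mu$. For every invariant $\nu$ this gives
$$h(\nu)\le\log m(Q_s)-\nu(u),\qquad h(\mu)\ge\log m(Q)-\mu(u).$$
The function $(1-\eta)\sum_n\eta^{n-1}\log Q_s(x_n)$ has the same integral as $u$ against each invariant probability. Its Lipschitz constant is at most $\operatorname{Lip}(\log Q_s)$. Hence, with $t=W(\mu,\nu)$,
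$$h(\nu)-h(\mu)\le\frac{s\,m\{Q<s\}}{m(Q)}+t\operatorname{Lip}(\log Q_s).\tag{13}$$

In each case we bound the right side by $\omega(t)+Ct$ for $t>0$. Then $\mu$ is the unique equilibrium of the energy $-\omega(W(\mu,\cdot))-(C+1)W(\mu,\cdot)$, which proves the theorem.

**(a)** Choose a continuous nondecreasing surjection $\sigma:[0,1]\to[0,1]$ with $t/\sigma(t)\le\omega(t)+t$ for $t>0$. One choice is $\sigma(t)=\max\{t,t/(\omega(t)+t)\}$, with $\sigma(0)=0$.

Let $m$ be the image of Lebesgue measure under $\sigma$. It has full support, and $m([0,\sigma(t)))\le t$. Take $Q(a)=a$ and $s=\sigma(t)$. Since $\operatorname{Lip}(\log Q_s)\le1/s$, (13) gives the required bound.

If $\omega(t)=\kappa t\log(e/t)$, use $\sigma(t)=1/(1+\kappa\log(1/t))$. Then $m$ has density $\kappa^{-1}a^{-2}e^{(1-1/a)/\kappa}$. Every ball of radius $r\le1$ contains an interval of length $r/2$ inside $[r/2,1]$, so $(H_1)$ holds.

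**(b)** By compactness, only finitely many sets $U$ satisfy $\operatorname{dist}(U,\Omega\setminus U)\ge\delta/2$. So some $U$ attains the value $\delta$. Take $Q=1_U$ and $s=t$. Then $\operatorname{Lip}(\log Q_s)\le\delta^{-1}\log(1/t)$, and (13) gives the required bound.

**(c)** Put $I(s)=\int_0^sdv/\omega(v)$. Fix $a_0\in\Omega$ and take
$$Q(a)=I^{-1}\big(\min\{d(a,a_0),I(1)\}\big).$$
The derivative of $\log I^{-1}$ at $I(v)$ is $\omega(v)/v$, which is nonincreasing in $v$. Thus $\operatorname{Lip}(\log Q_s)\le\omega(s)/s$. Take $s=t$ in (13). ∎

## 6. Proof of Theorem 4

Call a word $w$ *allowed* if $\mu[w]>0$, and then put $p(a|w)=\mu[aw]/\mu[w]$. Constants may now depend on $\mu$.

**1 implies 2.** Put
$$U_k=k\log(1/\eta)+\max\{-\log\mu[v]:v\text{ allowed},\ |v|=k+1\}.$$
Inequality (9) holds for the present modulus. Lemma 6 with $L=8\kappa U_k$ gives a normalized $\varphi$ such that
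$$\operatorname{Lip}\varphi\le CU_k,\qquad\|\mu-\mathcal L_\varphi^*\mu\|\le Ce^{-4U_k}.$$

Let $|w|=k$, and suppose that $aw$ and $wb$ are allowed. For $v\in\{w,wb\}$, let $G_v$ be the $\mu$-average of $m(\{a\})e^{\varphi(ax)}$ over $x\in[v]$. Then
$$|p(a|v)-G_v|\le Ce^{-3U_k},\qquad|\log G_{wb}-\log G_w|\le CU_k\eta^k.$$
We also have $p(a|w)\ge e^{-U_k}$. So, for $k$ at least some $k_0$, we get $G_w\ge\frac12e^{-U_k}$ and $G_{wb}\ge\frac12e^{-2U_k}$. After increasing $k_0$, and using $e^{-U_k}\le\eta^k$, we conclude that $awb$ is allowed and that
$$|\log p(a|wb)-\log p(a|w)|\le CU_k\eta^k.\tag{14}$$
By induction, a sequence belongs to $S$ as soon as all its subwords of length $k_0+1$ are allowed. Thus $S$ is of finite type.

Put $V_k=1+\max\{-\log p(a|w):aw\text{ allowed},\ |w|\le k\}$. Writing cylinder probabilities as products of conditional probabilities gives $U_k\le CkV_k$. By (14),
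$$V_{k+1}\le V_k(1+Ck\eta^k)\qquad(k\ge k_0).$$
Hence $V_k$ is bounded, and $U_k=O(k)$.

By (14) again, $\log p(x_1|x_2\dots x_{k+1})-\log m(\{x_1\})$ converges uniformly on $S$ at rate $O(k\eta^k)$. Its limit $\psi$ satisfies $\operatorname{var}_k\psi=O(k\eta^k)$. If $x\in S$ and $ax\notin S$, then $p(a|x_1\dots x_k)=0$ for large $k$. Martingale convergence now gives $\mu=1_Se^\psi(m\otimes\mu)$.

**2 implies 1.** Suppose that $S$ is determined by its words of length $k_0+1$, and let $k>k_0$. For each allowed word, including the empty word, fix a point of $S$ beginning with it. For $x\in\Sigma$, let $\varphi_k(x)$ be the value of $\psi$ at the point attached to the longest allowed prefix of $x$ of length at most $k$.

Then $\operatorname{var}_j\varphi_k\le\operatorname{var}_j\psi$ for $j<k$, and $\operatorname{var}_k\varphi_k=0$. So $\operatorname{Lip}\varphi_k\le Ck$. Also $|\varphi_k-\psi|\le Ck\eta^k$ on $S$. Put
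$$u(x)=\varphi_k(x)-k\cdot1\{x_1\dots x_{k_0+1}\text{ is not allowed}\}.$$

By invariance, $\int1_S(ax)e^{\psi(ax)}\,m(da)=1$ for $\mu$-almost every $x$. Hence $\log\mathcal L_0e^u\le C(k\eta^k+e^{-k})$ almost everywhere. Moreover, $\log\mathcal L_0e^u-u$ has Lipschitz constant at most $Ck$. By (1) and (2), every invariant $\nu$ satisfies
$$h(\nu)\le\nu(\log\mathcal L_0e^u-u)\le h(\mu)+C(k\eta^k+e^{-k})+Ck\,W(\mu,\nu).$$
For $t=W(\mu,\nu)>0$, take $k=k_0+1+\lceil C'\log(1/t)\rceil$ with $C'$ large. This gives $h(\nu)\le h(\mu)+\kappa t\log(e/t)$ for some $\kappa$ independent of $\nu$. So $\mu\in\mathcal C_\omega$ for $\omega(t)=\kappa t\log(e/t)$, and $\mu$ is an equilibrium of the energy $-\omega(W(\mu,\cdot))$. ∎
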